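\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
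\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Rigidity of trigonometric potentials]{Rigidity of effective Hamiltonians with trigonometric potentials in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem of periodic homogenization of Hamilton--Jacobi equations for trigonometric potentials in the plane. Let $V_1,V_2$ be real trigonometric polynomials on $\T^2$, and let $\ol H_1,\ol H_2$ be the effective Hamiltonians of $\frac12|p|^2+V_1$ and $\frac12|p|^2+V_2$. If $V_1$ is not separable, then
\[
\ol H_1\equiv\ol H_2\quad\iff\quad V_1(x)=V_2\left(\frac xc+x_0\right)\quad\text{for all }x,
\]
for some $c\in\Q\setminus\{0\}$ and $x_0\in\R^2$. A separable potential is determined exactly up to rearrangement of its one dimensional parts. Nothing is assumed about the number, the positions or the coefficients of the Fourier modes. In particular, the two dimensional conjecture of Tran and Yu is true.
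\end{abstract}
\maketitle

\section{Introduction}

\subsection{Effective Hamiltonians and the inverse problem}
Let $V\in C(\T^n)$, where $\T^n=\R^n/\Z^n$. Lions, Papanicolaou and Varadhan \cite{LPV} proved that the viscosity solutions of
\[
u^\ep_t+\tfrac12|\nabla u^\ep|^2+V\left(\frac x\ep\right)=0\quad\text{in }\R^n\times(0,\infty)
\]
with a given initial datum converge, as $\ep\to0$, to the solution of $u_t+\ol H(\nabla u)=0$. The number $\ol H(p)$ is the only constant for which the cell problem
\begin{equation}\label{cell}
\tfrac12|p+\nabla v|^2+V(x)=\ol H(p)\quad\text{in }\T^n
\end{equation}
has a viscosity solution. In dynamics, $\ol H$ is Mather's $\alpha$-function. Its shape is complicated already when $n=2$; see \cite{B,Y}.

Luo, Tran and Yu \cite{LTY} asked how much of $V$ can be read from $\ol H$. For $n=1$, two potentials have the same effective Hamiltonian if and only if they have the same distribution \cite[Theorem 1.3]{LTY}. Much more rigidity is expected when $n\ge2$.

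\begin{quest}[\cite{TY}]\label{q1}
Let $n\ge2$. Does $\ol H_1\equiv\ol H_2$ force $V_1(x)=V_2(x/c+x_0)$ for some $c\in\Q\setminus\{0\}$ and some $x_0$?
\end{quest}

Tran and Yu \cite{TY} settled this for trigonometric polynomials with at most three mutually non-parallel modes. They conjectured that for $n=2$ the answer is positive for any number $m\ge3$ of such modes \cite[Conjecture 1(1)]{TY}. For the analogous problem on standard maps, Helfter \cite{H} recently proved local and deformation rigidity at generic potentials; see also \cite{FKT} for billiard-like maps.

\subsection{Main results}
A trigonometric polynomial on $\T^2$ is \emph{separable} if it has the form
\begin{equation}\label{sep}
V(x)=a+f(e_1\cdot x)+g(e_2\cdot x),
\end{equation}
where $e_1,e_2$ are orthonormal, $a\in\R$, and $f,g$ have mean zero.

\begin{thm}\label{main}
Let $V_1,V_2$ be real trigonometric polynomials on $\T^2$, and assume that $V_1$ is not separable. Then $\ol H_1\equiv\ol H_2$ if and only if there are $c\in\Q\setminus\{0\}$ and $x_0\in\R^2$ such that
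\[
V_1(x)=V_2\left(\frac xc+x_0\right)\quad\text{for all }x\in\R^2.
\]
\end{thm}

Three mutually non-parallel modes rule out \eqref{sep}, so Theorem \ref{main} proves \cite[Conjecture 1(1)]{TY}. It also allows parallel modes. The remaining case is elementary.

\begin{thm}\label{sepa}
Let $V_1,V_2$ be real trigonometric polynomials on $\T^2$, with $V_1$ of the form \eqref{sep}. Then $\ol H_1\equiv\ol H_2$ if and only if $V_2=a+\tilde f(e_1\cdot x)+\tilde g(e_2\cdot x)$, where $\tilde f,\tilde g$ have the same distributions as $f,g$, respectively.
\end{thm}

\begin{rem}
Theorem \ref{main} fails for smooth potentials. Let $V=f(x_1)$ in the strip $0\le x_1\le\frac12$, with $f(0)=f(\frac12)=\max V$. For $E>\max V$, the shortest crossing of the strip with vertical displacement $h$ in the metric $2(E-V)|dx|^2$ has length
\[
\sup_{\eta^2\le2(E-\max V)}\Big(\eta h+\int_0^{1/2}\sqrt{2(E-f)-\eta^2}\,dx_1\Big).
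\]
Points on the same side of the strip are best joined along that side. Hence rearranging $f$ inside the strip preserves $\ol H$, whatever $V$ is outside. Question \ref{q1} for real analytic potentials, and the conjecture of \cite{TY} for $n\ge3$, are not treated here.
\end{rem}

As in \cite{LTY,TY}, we use the expansion of $\ol H$ at infinity. No fixed number of terms is enough, and we study its poles of high order near a longest frequency of $V$. They are governed by a scattering map $\cS$ which determines $V$. Equality of the effective Hamiltonians gives a linear relation between resonance coefficients of the four potentials $V_1(\pm x),V_2(\pm x)$. The main new point is that the time reversal symmetry of $\cS$ and Carlson's theorem move such a relation from one resonance to another. Comparing different routes, we find that two of the potentials are translates.

Several ingredients have earlier sources. The resonances $\beta+r\gamma$ in Proposition \ref{nonvan} are those of Kozlov and Treshchev \cite{KT}. Degeneration to a vertex of the Newton polygon was used for integrability by Combot \cite{C}. Deriving new identities by analytic continuation is in the spirit of \'Ecalle's alien calculus \cite{E}, and Proposition \ref{elim} is modelled on Dedekind's proof of the independence of characters.

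\subsection{Outline of the paper}
Section \ref{s2} extracts two invariants of a resonance from $\ol H$. Section \ref{s3} constructs the scattering map. Section \ref{s4} treats linear relations between resonance coefficients. Both theorems are proved in Section \ref{s5}.

\section{Preliminary: Normal forms at infinity}\label{s2}

\subsection{Settings}
Let $V=\sum v_\beta e^{i\beta\cdot x}$ be real, non-separable and of mean zero. Its frequencies generate a lattice $\Lambda$, and their convex hull is the unit ball of a norm $\|\cdot\|$. Put $\check V(x)=V(-x)$.

Fix a frequency $\alpha$ of maximal Euclidean length. After a rotation, a dilation and a translation, $\alpha=(1,0)$, $v_\alpha>0$ and $\Lambda\subset\Q^2$. We write $x=(s,y)$ and $\beta=(b,\mu)$. Each frequency $\beta\ne\alpha$ has positive \emph{weight} $w_\beta=1-b$. We call $\beta$ \emph{oblique} if $b\mu\ne0$. Such frequencies exist because $V$ is not separable. Set
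\[
\rho=\min_{\mu_\beta\ne0}w_\beta/|\mu_\beta|,\qquad G=\Lambda/\Z\alpha .
\]
Elements of $G$ are called \emph{classes}, and $\mu$ is well defined on $G$. Fix $P\in\N$ with $P\Lambda\subset2\Z^2$.

\subsection{The Birkhoff normal form}
All series in $\ep$ are formal. We use $s$ as time on the energy surface $\frac12(p_1^2+\nu^2)+\ep V=\frac12$, that is,
\[
p_1=\cH=\sqrt{\Omega^2-2\ep V},\qquad\Omega=\sqrt{1-\nu^2}.
\]
Functions of $\nu$ are also regarded as functions of $u=\Omega'(\nu)$. Thus $\Omega=(1+u^2)^{-1/2}$ and $\nu=-u\Omega$, with cuts from $\pm i$ to $\pm i\infty$. Primes on functions denote $\partial_\nu$.

We use the bracket $[F_1,F_2]=\partial_\nu F_1\,\partial_yF_2-\partial_yF_1\,\partial_\nu F_2$ and the corresponding group of formal canonical transformations. For example, $\Ad e^{f(\nu)}$ multiplies the coefficient of $e^{i\mu y}$ by $e^{i\mu f'}$. First integrals have the form $\Ad_{Y(s)}F$, where $\partial_sY=\cH Y$. Eliminating each harmonic $(b,\mu)\ne0$, which requires division by $b-\mu u$, gives the solution
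\[
Y=\Phi(s)e^{s\cN},\qquad\cN(\nu)=\Omega+O(\ep^2).
\]
Here the coefficients of $\log\Phi=O(\ep)$ are trigonometric polynomials of mean zero.

\begin{lem}\label{N}
The function $\ol H$ determines $\cN$. For any trigonometric polynomial, it determines the mean and the \emph{line sums} $\sum_{0\ne\beta\in\ell}|v_\beta|^2$, where $\ell$ is a line through $0$.
\end{lem}

\begin{proof}
The level set $\Ad_\Phi\nu=c$ is a formal torus $p=Q+\nabla v$ in the energy surface, with $Q=(\cN(c),c)$. Take $u(c)$ irrational and truncate at order $r$. Comparison with \eqref{cell} at maximum and minimum points gives $\ep\ol H(Q/\sqrt\ep)=\frac12+O(\ep^{r+1})$, which determines $\cN$. By the same comparison \cite[Section 2]{TY}, for $Q$ of irrational slope,
\[
\ep\ol H(Q/\sqrt\ep)=\frac{|Q|^2}2+\ep v_0+\frac{\ep^2}2\sum_{\beta\ne0}\frac{|v_\beta|^2|\beta|^2}{(\beta\cdot Q)^2}+O(\ep^3).
\]
The poles of the sum give the line sums.
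\end{proof}

\subsection{Two invariants of a resonance}
Let $u_0\in\Q$, and let $k=(b,\mu)$ be the primitive vector of $\Lambda$ with $b=\mu u_0$ and $\mu>0$. If we eliminate only the harmonics not parallel to $k$, we obtain a solution $\Phi^{\rm reg}(s)e^{su_0\nu}e^{s\cK}$ whose coefficients are holomorphic at $u_0$. Here
\begin{equation}\label{res}
\cK=\sum_{l\in\Z}h_l(\nu)z^l=\Ad_\Psi(\cN-u_0\nu),\qquad z=e^{i\mu y},\quad h_l=O(\ep^{|l|\,\|k\|}),
\end{equation}
and $\Psi$ completes the normalization. The series $h_0$ has a nondegenerate critical point $\nu_*$, at which $u=u_*=u_0+O(\ep)$. By reality, $h_1(\nu_*)$ and $h_{-1}(\nu_*)$ have the same order in $\ep$. Second order perturbation theory gives
\begin{equation}\label{second}
\cN-u_0\nu=h_0-\left(h_1h_{-1}/h_0'\right)'+O(\ep^{4\|k\|}).
\end{equation}
We record what follows from \eqref{second}.

\begin{lem}\label{inv1}
The series $\cN$ has no pole at $u_0$ below order $2\|k\|$. If $h_1(\nu_*)$ has order $r<2\|k\|$, the first pole occurs at order $2r$. These assertions do not use the normalization of $\alpha$.

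If two potentials have the same $\cN$ and $\Lambda$, and $\alpha$ is a longest frequency of both, then their series $h_0$ agree modulo $\ep^{2b}$, and their values of $h_1h_{-1}(\nu_*)$ agree modulo $\ep^{4b}$.
\end{lem}

The second invariant is additive. For $r+2|l|\ge3$ define, with all functions evaluated at $\nu_*$ and with $\pm$ the sign of $l$,
\[
\kappa_{r,l}=\frac{(h_0'')^{|l|-1}\,h_l^{(r)}}{r!\,h_{\pm1}^{|l|}}.
\]

\begin{lem}\label{inv2}
For each $j\ge2$ there is a universal polynomial $\Pi_j$ in the $\kappa_{r,l}$ with $|l|<j$, whose monomials satisfy $\sum|l|\le2j$, with the following property. Take two potentials as in the second part of Lemma \ref{inv1}, and a sequence of vectors $k$ along which $b\to\infty$ and $h_{\pm1}(\nu_*)$ have order $b+O(1)$. Then their values of
\[
\kappa_{0,j}+\kappa_{0,-j}+\Pi_j
\]
agree modulo $\ep^{b/2-O(1)}$.
\end{lem}

\begin{proof}
Put $t^4=h_1h_{-1}/(h_0'')^2$, $\nu=\nu_*+tp$ and $\zeta=h_1z/(t^2h_0'')$. Then
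\[
\frac{\cK-h_0(\nu_*)}{t^2h_0''}=\frac{p^2}2+\zeta+\zeta^{-1}+\mathcal R,\qquad
\mathcal R=\sum t^{r+2|l|-2}\kappa_{r,l}\,p^r\zeta^l .
\]
The order of $t$ is $b/2+O(1)$ and that of $\kappa_{r,l}$ is at least $-C|l|$, so the sum converges formally. Call $r+2|l|-2$ the excess of $p^r\zeta^l$. For the second potential we use the constants $\nu_*,t,h_0(\nu_*),h_0''$ of the first. By Lemma \ref{inv1}, this only changes the $\kappa_{r,l}$ by $O(\ep^{b-O(1)})$ and adds terms of this size and of excess at most $0$.

The action $J(E)$ of the level curve of height $E$ inverts the normal form $\cN-u_0\nu$, so it is the same for both potentials. By Lagrange's formula,
\[
J(E)=\oint p\,\frac{d\zeta}\zeta+\sum_{a\ge1}\frac{(-1)^a}{a!}\,\partial_E^{a-1}\oint\frac{\mathcal R^a}p\frac{d\zeta}\zeta,\qquad p=\sqrt{2(E-\zeta-\zeta^{-1})},
\]
where $E>2$ and the contour is $|\zeta|=1$.

Continue each coefficient once around $E=2$. It changes, up to sign, by the same expression with the contour surrounding the segment between the two zeros $\zeta_\pm\sim E^{\pm1}$ of $p$. As $E\to\infty$, this variation has an expansion in the functions $E^{i/2}$ and $E^{i/2}\log E$, $i\in\Z$. Let $\ell_j$ be the functional which takes its coefficient of $E^{j-1/2}$.

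The integral of $p^{r-1}\zeta^{l-1}d\zeta$ over the new contour is $O(E^{(r-1)/2+|l|}\log E)$. So a product of terms of $\mathcal R$ of total excess $i$ contributes $O(E^{(i+1)/2}\log E)$, and $\ell_j$ annihilates it if $i<2j-2$. On the other hand,
\[
\int_{\zeta_-}^{\zeta_+}\frac{\zeta^{\pm j}}p\frac{d\zeta}\zeta\sim\frac{E^{j-1/2}}{\sqrt2}\int_0^1\frac{\sigma^{j-1}\,d\sigma}{\sqrt{1-\sigma}}.
\]
Hence $t^{2-2j}\ell_jJ$ is a nonzero constant times $\kappa_{0,j}+\kappa_{0,-j}+\Pi_j$, up to $O(\ep^{b/2-O(1)})$. Here $\Pi_j$ collects the other products of total excess $2j-2$.
\end{proof}

\section{The scattering map}\label{s3}

\subsection{Construction}
Replace $e^{is}$ by $e^{is}/(\ep v_\alpha)$. Then $\ep V$ becomes
\[
e^{is}+\sum_{\beta\ne\alpha}a_\beta\ep^{w_\beta}e^{i\beta\cdot x},\qquad a_\beta=v_\beta v_\alpha^{-b}.
\]
An \emph{index} $n=(w,\mu)$ is a nonempty sum of pairs $(w_\beta,\mu_\beta)$. Its \emph{weight} is $w\ge\rho|\mu|$, its \emph{depth} is $d(n)=w-\rho\mu\ge0$, and its class is $[n]=(-w,\mu)\in G$.

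Let $\mathfrak g$ be the Lie algebra of series $F=\sum_nF_n(u)\ep^we^{i\mu y}$, taken modulo series independent of $(u,y)$. For $T\in\exp\mathfrak g$, we write $T_n=(\log T)_n$. The \emph{support} of $T$ is the set of $n$ with $T_n\ne0$. For a class $m$, put
\[
F[m]=\sum_{[n]=m}F_n\,\ep^{d(n)}.
\]
Let $Rf(u)=f(-u)$. The formula $(RF)_n=-R(F_n)$ defines an automorphism of $\mathfrak g$.

The part of $\cH$ of weight zero is $\cH_0=(\Omega^2-2e^{is})^{1/2}$. Introduce $\theta$ and $A$ by
\[
e^{is}=\frac{\Omega^2}{2\cos^2(\theta/2)},\qquad\cH_0=-i\Omega\tan\frac\theta2,\qquad A=\Omega\Big(\theta-2\tan\frac\theta2\Big).
\]
Derivatives in $\nu$ are always taken at fixed $s$. We have $\partial_sA=\cH_0$ and $\partial_\nu A=u\theta$. Let $\chi(\nu)$ be the limit of $A-s\Omega$ as $\theta\to i\infty$, so that $\Ad e^\chi$ is multiplication by $(2\Omega^2)^{-\mu u}$. Then
\[
Z(\theta)=e^{-A}\,\Phi\,e^{s\cN+\chi}\in\exp\mathfrak g
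\]
solves $\partial_sZ=\mathcal GZ$, where $\mathcal G=\Ad_{e^{-A}}(\cH-\cH_0)$. Each $e^{i\mu u\theta}\mathcal G_n$ is a polynomial in $\cot(\theta/2)$ and in rational powers of $\Omega$ and $\cos(\theta/2)$. Since $\mathcal G$ is odd under $(\theta,u)\mapsto(-\theta,-u)$, a second solution is $Z^-(\theta)=RZ(-\theta)$.

The pole at $\theta=0$ produces no monodromy. Indeed, near this turning point we may use $p_1$ as time. First integrals then have coefficients holomorphic in $(p_1,y,\nu)$, and substituting $p_1=\cH$ makes them single valued in $\theta$. We may therefore define, in the strip $|\re\theta|<\pi$,
\begin{equation}\label{S}
\cS=(Z^-)^{-1}Z,\qquad\text{so that}\qquad R\cS=\cS^{-1}.
\end{equation}
This element is independent of $s$.

\begin{lem}\label{bound}
Each $\cS_n$ is meromorphic, with poles contained in a discrete subgroup of $\Q$, and is $O(e^{C|u|})$ for large $u$ at a fixed distance from this subgroup. Moreover,
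\begin{equation}\label{decay}
|\cS_n(u)|\le C|u|^Ce^{-\pi|\mu\im u|}\qquad\text{for }|\im u|\ge2,
\end{equation}
for any branch of $\Omega$ in these half planes.
\end{lem}

\begin{proof}
The function $\partial_sZ_n$ is a Lie polynomial in the coefficients of $\mathcal G$ and the lighter coefficients of $Z$. By induction, for $\im\theta>0$, the function $e^{i(w+\mu u)\theta}Z_n$ is a polynomial in $\theta$ whose coefficients are convergent power series in $e^{i\theta}$. They are obtained by termwise integration, with divisors $r-w-\mu u$, $r\in\Z$. This locates the poles, and integration along a fixed path gives the exponential bound.

Now let $|\im u|\ge2$. The divisors which are not identically zero are bounded below. Take $\theta_0=\pm(\pi-|u|^{-1})$ and follow the line $\theta_0+u^{-1}\R$ from $\im\theta=1$ to $\theta_0$. This segment has length at most $|u|$ and distance at least $|u|^{-2}$ from $\pi\Z$, and $|e^{-i\mu u\theta}|=e^{\mu\theta_0\im u}$ is constant on it. By induction, $e^{i\mu u\theta}Z_n$ and each of its derivatives are polynomially bounded there. The same holds for $Z^-$ at $\theta_0$. Hence $|\cS_n|\le C|u|^Ce^{\mu\theta_0\im u}$ for both choices of $\theta_0$.
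\end{proof}

\subsection{Stokes coefficients}
Factor
\[
\cS=U^-\Delta\,U,
\]
where the three factors are supported in $\mu<0$, $\mu=0$ and $\mu>0$, respectively. Let $q$ be the automorphism of $\mathfrak g$ which multiplies the term of index $n$ by
\[
q_n=e^{2\pi i(w+\mu\cN')}.
\]
This factor depends only on the class of $n$. Put $\tilde q=RqR$ and $\tilde q_n=R(q_n)$. For $\tau\in\Q$ we write $q_n(\tau)=e^{2\pi i(w+\mu\tau)}$. Define
\[
\Sigma^+=U\,q(U)^{-1},\qquad\Sigma^-=(U^-)^{-1}\tilde q(U^-).
\]
The \emph{Stokes coefficients} are $\Theta_n=e^{-\pi i|\mu|u}\Sigma^\pm_n$ for $\pm\mu>0$, and $\Theta_n=\Delta_n$ for $\mu=0$.

\begin{lem}\label{stokes}
Each $\Theta_n$ is holomorphic and polynomially bounded in some right half plane, and also in $\im u>2$.
\end{lem}

\begin{proof}
Discard all weights above a given bound, and let $u_0\in\Q$ be large. A term $\ep^we^{i(bs+\mu y)}$ always has $b\ge-w$. So the nonconstant terms resonant at $u_0$ have $\mu>0$, those resonant at $-u_0$ have $\mu<0$, and $\cN$ is regular at $\pm u_0$. By \eqref{res},
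\[
Z=Z^{\rm reg}\Psi^+,\qquad\Psi^+=e^{-\chi}\Psi e^\chi,
\]
where $Z^{\rm reg}$ is holomorphic at $u_0$ and $\Psi^+$ is supported in $\mu>0$. Likewise $Z^-$ is a regular element times an element supported in $\mu<0$. By uniqueness of the factorization, $\Delta$ is regular and
\begin{equation}\label{local}
U=U^{\rm reg}\Psi^+.
\end{equation}
On resonant terms $q=\Ad e^{2\pi(\cN-u_0\nu)}$. Therefore $\Psi\,q(\Psi)^{-1}=e^{2\pi\cK}e^{-2\pi(\cN-u_0\nu)}$ is regular, and so is $\Sigma^+$. The argument for $\Sigma^-$ is the same.

The three factors of $\cS$ inherit \eqref{decay}. Multiplication by $e^{\pm\pi i\mu u}$ is the automorphism $\Ad e^{\pm\pi\Omega}$, and it takes them to polynomially bounded elements. Hence $\Theta_n$ is polynomially bounded for $|\im u|\ge2$. In the remaining half strip it is $O(e^{C|u|})$ by the maximum principle, and the Phragm\'en--Lindel\"of theorem applies.
\end{proof}

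Let $\K$ be the ring generated by the rational functions with real poles, the rational powers of $1+u^2$, and $\log(1+u^2)$. Let $\A(W,D)$ be the $\K$-algebra generated by the $\Theta_n$ of weight at most $W$ and depth at most $D$, and by their derivatives. When several potentials with the same $\cN$ are considered, we include the coefficients of all of them. Let $\A$ be the union of these integral domains, and put $\E=\C(e^{2\pi iu/P})$.

One recovers $U$ and $U^-$ from $\Sigma^\pm$ recursively, dividing by $1-q_n$ and $1-\tilde q_n$. So $\A(W,D)\E$ is also generated by the $\cS_n$ in the same range and their derivatives. By \eqref{S} it is invariant under $R$.

For $\tau\in\Q$, the words ``\emph{at $\tau$}'' will mean ``at $u=\tau+PN$ for all large $N\in\N$''. Let $\E_\tau\subset\E$ consist of the functions without a pole there. We shall use three facts.

\begin{itemize}
\item[(F1)] An element of $\A$ which vanishes at $\tau$ is zero.
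\item[(F2)] The Laurent coefficients at $\tau$ of $F\in\A(W,D)\E$ are the values of unique elements of $\A(W,D)$. If $F$ is regular at $\tau$, then $F\in\A(W,D)\E_\tau$.
\item[(F3)] Suppose that $q_n(\pm\tau)\ne1$ whenever $w\le W$ and $\mu\ne0$. Then $R$ exchanges $\A(W,D)\E_\tau$ and $\A(W,D)\E_{-\tau}$. If $0\ne Q\in\A(W,D)$, then $RQ$ does not vanish at $\tau$.
\end{itemize}

Fact (F1) is Carlson's theorem \cite{Bo}: a polynomially bounded holomorphic function in a right half plane which vanishes along a real arithmetic progression is zero. Fact (F2) follows by expanding the periodic factors. The first part of (F3) follows from the recursion. If $RQ$ vanishes at $\tau$, then $RQ=(e^{2\pi i(u-\tau)/P}-1)F$ with $F\in\A(W,D)\E_\tau$. Applying $R$ shows that $Q$ vanishes at $-\tau$, so $Q=0$.

Let $F$ be a series in $\ep$ over $\A\E$ which is regular at $\tau$. By successive division, there is a unique series $\langle F\rangle_\tau$ over $\A$ congruent to $F$ modulo regular multiples of $e^{2\pi i(\cN'-\tau)/P}-1$. The map $F\mapsto\langle F\rangle_\tau$ is a ring homomorphism. For $u_0=\tau+PN$, the two series agree at the point $u_*$ where $\cN'=u_0$.

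A \emph{resonance} is a pair $\omega=(m,\tau)$, where $m$ is a class with $\mu=\mu(m)>0$, and $k=(\mu\tau,\mu)$ is a vector of $\Lambda$ representing $m$. Equivalently, $q_m(\tau)=1$. It is \emph{primitive} if $k$ is primitive; this is unaffected by $\tau\mapsto\tau+P$. In that case no class with smaller positive $\mu$ resonates at $\tau$, and we can define
\begin{equation}\label{c}
c_\omega=\big\langle(1-q_m)U[m]\big\rangle_\tau .
\end{equation}

\begin{lem}\label{link}
Let $\omega=(m,\tau)$ be primitive. Factor $U=U_1U_2$, with $U_2$ supported on the classes in $\N m$ and $U_1$ on the others. For $u_0=\tau+PN$ and $l\ge1$, put $\eta_l=\big(\Ad_{U_2}(\cN-u_0\nu)\big)[lm]$. Up to any prescribed weight, and for large $N$, the normal form \eqref{res} can be chosen so that
\[
h_l=(\ep v_\alpha)^{lb}\ep^{l\rho\mu}(2\Omega^2)^{-l\mu u}\,\eta_l,
\]
and so that $h_{-l}$ is given by the same formula for $\check V$. We have $2\pi\eta_1(u_*)=c_\omega(u_*)$. Each derivative of $\eta_l$ at $u_*$ is the value at $u_*$ of a series independent of $N$, whose terms of order at most $D$ lie in $\A(l\rho\mu+D,D)$.
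\end{lem}

\begin{proof}
By \eqref{local}, $U_1$ is regular at $\tau$, and $U_2$ is $\Psi^+$ multiplied on the left by a regular element containing only positive powers of $z$. Absorb this element in $\Phi^{\rm reg}$ and undo the substitution in $e^{is}$. This gives the formula for $h_l$.

Passing to $\check V$ replaces $z$ by $1/z$, which gives the formula for $h_{-l}$. Each of the two changes of variables affects $h_0$ and the harmonics of the other sign only at relative order $\ep^{2b}$, so both can be made.

Next, $\eta_1=-i\mu(\cN'-u_0)U[m]$ gives the value of $\eta_1$. The last assertion follows from (F2) and $u_0=\cN'(u_*)$.
\end{proof}

\subsection{Recovering the potential}
The construction of $\cS$ makes sense for complex $a_\beta$, and $\cS_n$ is a polynomial whose monomials $\prod a_\beta$ have index $n$. If no frequency is oblique, the first integral $\Ad_\Phi\nu$ depends only on $(y,\nu)$ and is odd in $\nu$, so $\cS$ commutes with $\nu$. Hence
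\begin{equation}\label{obl}
\text{every monomial of $\cS_n$ with $\mu\ne0$ contains an oblique frequency.}
\end{equation}

By variation of constants, the first order effect of a frequency $\beta$ is the regularized integral of $a_\beta e^{i\beta\cdot x}$ along the unperturbed orbit. In particular, the linear term of $\cS$ in $a_\beta$ is a nonzero constant times
\begin{equation}\label{gamma}
a_\beta\,\Omega^{2b-1}B(b,\mu),\qquad
B(b,\mu)=\int_\R\frac{e^{\mu ut}\,dt}{(2\cosh\frac t2)^{2b}}=\frac{\Gamma(b+\mu u)\Gamma(b-\mu u)}{\Gamma(2b)},
\end{equation}
understood by analytic continuation. For $0<b<1$ this is nonzero in $\mathfrak g$, except when $\beta=\alpha/2$, where it is constant.

\begin{lem}\label{recover}
Let $V,V'$ be potentials as above, with the same $\Lambda$, $\alpha$, $v_\alpha$ and line sums. Let $\psi:G\to\C^*$ be a character, and let $\hat\cS$ be the scattering map of $\hat V=\sum\psi(\beta)v'_\beta e^{i\beta\cdot x}$. Then either $|\psi|=1$ and $\hat V=V$, or there is an index $n$ with $[n]\ne0$ and $\cS_n\ne\hat\cS_n$ which has the following property.
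\begin{itemize}
\item[($*$)] If $n_1,\dots,n_r$ lie in the union of the supports of $\cS$ and $\hat\cS$, and their sum has class $[n]$, then its weight is at least that of $n$. If the weights are equal and $r\ge2$, then $\cS_{n_i}=\hat\cS_{n_i}$ for all $i$.
\end{itemize}
\end{lem}

\begin{proof}
We say that a frequency \emph{differs} if its coefficients in $V$ and $\hat V$ differ. We have $|\psi|=e^{\lambda\mu}$ for some real $\lambda$. If no oblique frequency with $b>0$ differs, an oblique line sum gives $\lambda=0$. In that case $\hat V$ is real, and no oblique frequency differs at all.

Let $w_*=1-b_*<1$ be the least weight of an oblique frequency of $V$ or $V'$. We use \eqref{obl} throughout, and also the fact that weights in one class differ by integers.

\medskip
{\bf Case 1.} The frequency $\alpha/2$ does not differ. If some frequency with $b>0$ differs, let $n$ be the index of a lightest one and apply \eqref{gamma}.

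Otherwise $\hat V$ is real and $V-\hat V=g(y)$. Suppose that $g\ne0$. Then $\cS$ and $\hat\cS$ agree below weight $1+w_*$. Adding $g$ displaces the coordinate $y$ of the orbit by $\ep\zeta(y)$, where $\nu^2\partial_y^2\zeta=-\partial_yg$. Let $e^{ib_*s}F(y)$ be the sum of the oblique terms of weight $w_*$. At weight $1+w_*$, the difference of the scattering maps is obtained by applying \eqref{gamma} to the modes of $e^{ib_*s}\zeta\,\partial_yF$. By symmetry, assume that $F$ has a positive frequency. Since $g$ is real, the top frequency $\mu$ of $\zeta\,\partial_yF$ exceeds all frequencies of $F$. Then $n=(1+w_*,\mu)$ works.

\medskip
{\bf Case 2.} The frequency $\alpha/2$ differs. Consider the frequencies parallel to $\alpha$ of weight less than $\frac12$, and the oblique ones of weight less than $w_*+\frac12$. If one of these differs, a lightest one has $b>0$ by the first paragraph. Its index works, because no other differing frequency occurs in a monomial of that index.

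If none differs, take an oblique frequency $\beta=(b_*,\mu)$ and put $n=(w_*+\frac12,\mu)$. The only monomials of $\cS_n$ that can differ are $a_\beta a_{\alpha/2}$ and $a_{\beta-\alpha/2}$, and the first one does. For the potential $e^{is}+ae^{is/2}$, the orbit is
\[
e^{-is/2}=\Omega^{-2}\Big(a+\sqrt{2\Omega^2+a^2}\,\cos\frac\theta2\Big).
\]
So the derivative of $e^{ib_*s}$ at $a=0$ is $-2b_*\Omega^{-2}e^{i(b_*+1/2)s}$. The coefficients of the two monomials are thus nonzero multiples of $\Omega^{2b_*-2}B(b_*\pm\frac12,\mu)$. The second vanishes if $b_*=\frac12$. Otherwise their ratio is a nonzero multiple of $(b_*-\frac12)^2-\mu^2u^2$. In both cases $\cS_n\ne\hat\cS_n$, and ($*$) holds since the linear term of $\alpha/2$ is zero in $\mathfrak g$.
\end{proof}

Call an index $n$ in the support of $\cS$ \emph{simple} if $[n]\ne0$, and every other way of writing $[n]$ as a sum of classes of indices in the support has larger total weight.

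\begin{cor}\label{simple}
The classes of the simple indices generate $G$. If the support contains an index with $d\le\delta\mu$, where $\delta>0$, then it contains a simple one with this property. In that case every class with large $\mu$ is a sum of classes of simple indices, at least one of which has $\mu>0$.
\end{cor}

\begin{proof}
If the classes of the support generated a proper subgroup, a nontrivial unitary character would leave $\cS$ unchanged. This contradicts Lemma \ref{recover} with $V'=V$. Now a lightest index of the support whose class is outside a given subgroup is simple, and so is a lightest one with $d\le\delta\mu$. The latter has $\mu>0$, so the quotient of $G$ by its class is finite. This gives the last assertion.
\end{proof}

\section{Relations between resonances}\label{s4}

We consider finitely many potentials $V^e$ with the same $\cN$, $\Lambda$ and $\alpha$. Depth is defined using the least of their constants $\rho$.

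\subsection{Moving a relation}
Write $\alpha$ as $g$ times a primitive vector of $\Lambda$. Every class has a representative which is at most $g$ times a primitive vector. If a class has a primitive representative, so do its translates by $gG$.

Call a resonance $(m,\tau)$ \emph{good} if the denominator of $\tau$ is at least $c_0\mu(m)$. We fix $c_0>0$ so small that this holds whenever $k$ is at most $g_0$ times a primitive vector. Here $g_0\ge g$ is the largest index in $\Lambda$ of a lattice spanned by two independent frequencies.

Let $M$ be large, and consider resonances with $\mu(m)=M+O(1)$. Fix $c_1>0$, small in terms of $c_0,\rho,P$. Take $D\le c_1M$ tending to infinity with $M$, and set
\[
W=\rho M-D,\qquad\B=\A(W,D),\qquad\A'=\A(3c_1M,D).
\]
If $(m,\tau)$ is good, then
\begin{equation}\label{good}
q_n(\pm\tau)^P\ne1\qquad\text{whenever }0<|\mu(n)|\le4c_1M/\rho.
\end{equation}
Thus (F3) applies to $\A'$. We work in depth less than $D$ and weight less than $W+3D$. This range contains all indices of depth less than $D$ in the classes under consideration.

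Let $\B_1$ be the ring generated by $\K$, by $e^{\pm2\pi iu/P}$, and by the $\cS^e_n$ of weight at most $W$ and depth at most $D$ with their derivatives. It is invariant under $R$, and $\B\subset\B_1\subset\B\E$. A good resonance is \emph{clean} if all elements of $\B_1$ are regular at $\tau$. Primitive resonances are clean. Indeed, positive resonant classes have weight greater than $W$, while indices with $\mu<0$ and depth at most $D$ are covered by \eqref{good}.

For $T\in\exp\mathfrak g$, let $T^<$ be obtained by truncating $\log T$ at weight $W$, and put $\partial T=\log((T^<)^{-1}T)$. Terms of weight greater than $W$ occur at most linearly in our range. Therefore
\begin{equation}\label{cocycle}
\partial(T_1T_2)\equiv\Ad_{T_2}^{-1}\partial T_1+\partial T_2\pmod{\B_1}.
\end{equation}
Put $X=\partial U$ and $\xi=\Ad_{\Sigma^+}\partial\Sigma^+$. Indices with $\mu\le0$ and weight greater than $W$ are too deep to occur, so $\partial\cS\equiv X$. From \eqref{S} and the definition of $\Sigma^+$ we get
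\begin{equation}\label{X}
RX\equiv-\Ad_\cS X,\qquad(1-q)X\equiv\Ad_U^{-1}\xi\pmod{\B_1}.
\end{equation}

Let $\omega=(m,\tau)$ be a resonance such that
\begin{equation}\label{source}
q_n(\tau)^P\ne1\qquad\text{for all indices with $\mu\ne0$ and $w\le3D$}.
\end{equation}
Good resonances satisfy this. Then $\Ad_U^{-1}\xi$ is regular at $\tau$, and we define, modulo $\B$,
\[
c_\omega=\big\langle(\Ad_U^{-1}\xi)[m]\big\rangle_\tau .
\]
If $\omega$ is clean, \eqref{X} shows that $X$ has poles at $\tau$ only in the class $m$, and that $U[m]-X[m]$ is regular. So \eqref{c} makes sense and represents $c_\omega$. At clean resonances we always use this representative.

\begin{lem}\label{move}
Let $\omega=(m,\tau)$ satisfy \eqref{source}, and let $\omega'=(m',\tau')$ be good, with $m'\ne m$. In the exceptional case where $\mu(m')=\mu(m)$ and $q_m(-\tau')=1$, assume that $\omega$ is good and take $\tau'=-\tau$. There are differential operators $\cP_e$, whose coefficients are power series over $\A'\E_{\tau'}$, with the following properties.

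{\rm(i)} Let $Q_e$ be power series over $\A'$, and let $L\le D$. Suppose that $\sum Q_ec^e_\omega$ has coefficients in $\B$ modulo $\ep^L$. Then for each $f\in\C[e^{\pm2\pi iu/P}]$ the same holds for $\sum Q^*_ec^e_{\omega'}$, where
\[
Q_e^*=\big\langle\cP_e(f\,RQ_e)\big\rangle_{\tau'}.
\]
If $\omega'$ is clean and $\mu(m')\ne\mu(m)$, then $\sum Q^*_ec^e_{\omega'}=O(\ep^L)$.

{\rm(ii)} Let $n$ be an index of class $m-m'$ such that no sum of indices in the support of $\cS^e$ has this class and smaller weight. Then $\cP_e=O(\ep^{d(n)})$. Its coefficient of $\ep^{d(n)}$ is $\mathcal O(\Theta^e_n)$ plus a universal expression in the $\cS^e_{n_i}$ occurring in decompositions $n=n_1+\dots+n_r$ with $r\ge2$. The map $\mathcal O$ is linear and independent of $e$. For $\Theta\in\A$, the operator $\mathcal O(\Theta)$ has order one if $\mu(n)\ne0$ and order zero if $\mu(n)=0$. Its top coefficient at $\tau'$ is a fixed nonzero multiple of $\Theta$ or of $\Theta'$, respectively.
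\end{lem}

Whether the exceptional case occurs depends only on $m$ and $m'$. When it does, $(m',-\tau)$ is indeed a resonance.

\begin{proof}
Let $\mathsf t$ be multiplication by $e^{\pi i\mu u}$, so that $\mathsf t^{-1}\xi$ has coefficients in $\A$. Regard $\Ad_U^{-1}\mathsf t$ as a matrix of differential operators indexed by classes. Let $\mathcal E$ be its row $m$, with each coefficient replaced by its image under $\langle\cdot\rangle_\tau$. By \eqref{X},
\[
c_\omega\equiv\cF X\pmod{\B_1},\qquad\cF=\mathcal E\,\mathsf t^{-1}\Ad_U(1-q).
\]
Apply $R$ to the hypothesis of (i) and use \eqref{X} again. Modulo $\B_1$ and $\ep^L$, we find
\begin{equation}\label{refl}
\sum_ef\,RQ_e\cdot(R\cF^eR)\Ad_{\cS^e}X^e\equiv0.
\end{equation}
By (F3), the coefficients acting on $X^e$ are regular at $\tau'$. Let $\cP_e$ be the formal transpose of the entry $m'$ of $(R\cF^eR)\Ad_{\cS^e}$.

In the exceptional case we first divide \eqref{refl} and this row by $1-\tilde q_m$. Its coefficients remain regular at $-\tau$, because by construction those of $\cF$ are divisible by $1-q_m$ over $\A'\E_\tau$.

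Now take residues at $\tau'$. Residues of elements of $\B\E$ lie in $\B$. Modulo $\B\E$, the only class in which $X^e$ has a pole is $m'$, by \eqref{good} and \eqref{X}, and its polar part is that of $c^e_{\omega'}/(1-q_{m'})$. Derivatives have no residues. So integration by parts shows that the residue of
\[
(1-q_{m'})^{-1}\sum_eQ^*_ec^e_{\omega'}
\]
lies in $\B$. By induction on the order, so does the sum. At a clean resonance the elements of $\B_1$ have no residues, and the sum vanishes. This proves (i).

For (ii), homogeneity gives everything except the top coefficient of $\mathcal O$. To compute it, we keep only the terms linear in $\cS_n$. The diagonal entry of $\cF$ is a unit times $1-q_m$, and we drop this unit.

If $\mu(n)\le0$, the required entry is $(1-\tilde q_m)\operatorname{ad}\cS_n$, with the first factor absent in the exceptional case.

If $\mu(n)>0$, then $U_n=\cS_n=\mathsf t_n\Theta_n/(1-q_n)$. The entry $m'$ of $\cF$ has the top coefficient of $\operatorname{ad}\cS_n$ multiplied by
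\[
(1-q_{m'})\Big(1-\frac{1-q_n}{1-q_n(\tau)}\Big).
\]
Conjugation by $R$ changes the sign of $\operatorname{ad}\cS_n$. So the total factor is
\[
(1-\tilde q_m)-(1-\tilde q_{m'})\Big(1-\frac{1-\tilde q_n}{1-q_n(\tau)}\Big)
=(1-\tilde q_n)\,\frac{1-\tilde q_{m'}\,q_n(\tau)}{1-q_n(\tau)}.
\]
At $\tau'$ we have $q_{m'}=1$ and hence $\tilde q_{m'}^P=1$, to leading order. By \eqref{good} and \eqref{source}, none of these factors vanishes when $\mu(n)\ne0$. When $\mu(n)=0$, the factor $1-\tilde q_m$ vanishes only in the exceptional case.
\end{proof}

We call the passage from $(Q_e)$ to $(Q_e^*)$ a \emph{move}. Suppose that $m-m'=[n]$, with $n$ simple for $V^e$. Take $f$ with a simple zero at $\tau'$ if $\mu(n)\ne0$, and $f=1$ otherwise. Then (ii) and (F3) give
\begin{equation}\label{cost}
\ord Q_e^*=\ord Q_e+d(n).
\end{equation}
No move lowers the order of any entry.

\subsection{Nonvanishing}
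In this subsection there is a single potential. Let $d_*$ be the minimum of $w_\beta-\rho|\mu_\beta|$ over the oblique frequencies. Orient the $y$-axis so that it is attained with $\mu_\beta>0$. Since the set of frequencies is symmetric, $d_*<1$, and all frequencies of depth at most $d_*$ satisfy $b\ge0$ and $\mu\ge0$.

\begin{prop}\label{nonvan}
{\rm(i)} There are a sequence $M\to\infty$ and a constant $\mu_1$ such that, for each $C$, the order of $c_\omega$ is bounded over all primitive $\omega$ with $M+\mu_1\le\mu(m)\le M+C$ and $M$ large.

{\rm(ii)} For each $\delta>0$ there are primitive resonances with $\ord c_\omega\le\delta\mu(m)$, whose values $\mu(m)$ form an infinite arithmetic progression.
\end{prop}

\begin{proof}
{\bf Step 1.} We produce poles. The frequencies of depth zero, including $\alpha$, lie on an edge of the convex hull. Let $\gamma\ne\alpha$ be its other end. If $d_*=0$, let $\beta$ be the frequency next to $\gamma$ on this edge, possibly $\alpha$. If $d_*>0$, the edge contains only $\alpha$ and $\gamma\perp\alpha$, and we let $\beta$ be oblique of depth $d_*$. In both cases $\beta\cdot\gamma>0$.

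Put $k=\beta+r\gamma=(b,\mu)$ with $r\in\N$, and $\tau=b/\mu>0$. Return for a moment to the original variables. The only product of $r+1$ modes with sum $k$ which can have a pole at $u=\tau$ is $v_\beta v_\gamma^r$, since products without oblique modes have none.

In action-angle variables $(I,\vartheta)$ for $\frac12|p|^2+\ep v_\gamma e^{i\gamma\cdot x}$, we have
\[
e^{i\beta\cdot x}=e^{i\beta\cdot\vartheta}\Big(1+\frac{\ep v_\gamma|\gamma|^2}{2(\gamma\cdot I)^2}\,e^{i\gamma\cdot\vartheta}\Big)^{-2\beta\cdot\gamma/|\gamma|^2}.
\]
No binomial coefficient vanishes. So the coefficient of $\ep^{r+1}e^{ik\cdot x}$ in the first integral $\Ad_\Phi\nu$ has a pole at $u=\tau$.

In depth at most $d_*$, all terms have $b,\mu\ge0$, and $\cN=\Omega$. So the proof of Lemma \ref{stokes} applies at every $u_0>0$. It shows that the $\Theta_n$ are regular at the point $u=\tau$, and that some $U_n$ with $\mu(n)\le\mu$ and $d(n)\le d_*$ has a pole there. The expressions (F2) for the Laurent coefficients remain valid at this point. By (F1), the pole persists at infinitely many points $\tau+PN$.

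\medskip
{\bf Step 2.} Let $r\to\infty$. The vector $k$ is at most $g_0$ times a primitive vector $k_0$. For $1\le l\le g_0$, consider the least order at which $U[lk_0]$ is not regular at $\tau$. Along a subsequence each of these orders is bounded or tends to infinity, and by Step 1 one is bounded.

Take the least such $l$. Put $\omega_0=([lk_0],\tau)$ and $M=\mu(lk_0)$, and let $D\to\infty$ slowly. The recursion for $U$ creates poles only in resonant classes. Hence $\omega_0$ is clean, and $c_{\omega_0}$ has bounded order.

Since $M\to\infty$, the support of $\cS$ contains indices with $d\le\delta\mu$ for every $\delta>0$. By Corollary \ref{simple}, there is $\mu_1$ such that each $\omega$ in (i) is joined to $\omega_0$ by boundedly many moves through simple indices, the last with $\mu(n)>0$. Start from $Q=1$, and use Lemma \ref{move}(i) and \eqref{cost}. We see that $\ord c_\omega$ is at most $\ord c_{\omega_0}$ plus the sum of the depths used. This proves (i).

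\medskip
{\bf Step 3.} We may assume $\delta<c_1/2$. Choose a simple $n$ with $d(n)\le\delta\mu(n)$. By (i), choose a primitive $\omega$ with $\mu(m)$ large and $\ord c_\omega\le\delta\mu(m)$. The class $m+g[n]$ carries a primitive resonance. The argument just given, with $M=\mu(m)$ and $D=c_1M$, bounds its order by $\ord c_\omega+g\,d(n)$. Iterating proves (ii).
\end{proof}

\subsection{Shortening a relation}
From now on all objects depend on a sequence $M\to\infty$. We fix a free ultrafilter, and statements are understood to hold for almost all $M$. A series is \emph{negligible} if its order tends to infinity.

A \emph{relation at $\omega$} is a family of power series $Q_e$ over $\A'$, not all negligible, such that $\sum Q_ec^e_\omega$ has coefficients in $\B$ up to a negligible series. Its \emph{terms} are those $e$ for which $Q_e$ is not negligible. A move gives either a negligible family or a relation without new terms.

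\begin{prop}\label{elim}
Assume that the $V^e$ have the same $v_\alpha$ and line sums, and that no two are translates. Assume also that each has simple indices with $d\le\delta\mu$ for every $\delta>0$. There is a constant $C_0$, depending only on the potentials, with the following property. If there is a relation at $(m_0,\tau_0)$ with at least two terms, then there is one with fewer terms at a good resonance with $|\mu(m)-\mu(m_0)|\le C_0$.
\end{prop}

\begin{proof}
Suppose not. The argument below uses finitely many classes, whose positions relative to $m_0$ depend only on the potentials. We take $C_0$ large enough to contain them. Name two of the terms $1$ and $2$.

\medskip
{\bf Step 1.} By Corollary \ref{simple} and \eqref{cost}, there is a relation at every good $\omega$ with $\mu(m_0)-\mu(m)$ sufficiently large. We work among these resonances. By assumption all these relations have the same terms.

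Two of them at the same $\omega$ are proportional up to negligible errors, since otherwise cross multiplication would eliminate one term. So the order $v(\omega)$ and the leading coefficient $\lambda(\omega)$ of $Q_1/Q_2$ depend only on $\omega$.

A move through an index $n$ simple for $V^1$ raises $v$ by at most $d(n)$. A move through an index simple for $V^2$ lowers it by at most its depth. Given $\delta>0$, two distant resonances can be joined by moves of either kind, all but boundedly many of which have $d\le\delta\mu$. Nearby resonances can be compared with a third one. Hence
\begin{equation}\label{sublin}
|v(\omega)-v(\omega')|\le\delta|\mu(m)-\mu(m')|+C_\delta .
\end{equation}

\medskip
{\bf Step 2.} Call an index \emph{jointly simple} if it is simple for the union of the supports of $\cS^1$ and $\cS^2$. As in Corollary \ref{simple}, finitely many such indices have classes generating $G$. We add to them the index $n_*$ of a lightest oblique frequency of $V^1$ or $V^2$, which is jointly simple.

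Each of these indices lies in both supports. Otherwise, repeated moves through it would change $v$ by at least $1$ each time, always in the same direction, contrary to \eqref{sublin}. Thus these moves preserve $v$.

By \eqref{gamma}, $\Theta^1_{n_*}$ is a constant multiple of $\Theta^2_{n_*}$. The leading terms of $\cP_1,\cP_2$ for a move through $n_*$ are therefore proportional operators of order one. Let $F_1,F_2$ be the leading coefficients of $Q_1,Q_2$. Compare the moves with $f=1$ and with $f$ having a simple zero at $\tau'$. They give proportional families, so $R(F_1F_2'-F_1'F_2)$ vanishes at $\tau'$. By (F3) this Wronskian is zero. Hence $\lambda(\omega)$ is a nonzero complex number.

\medskip
{\bf Step 3.} For a move through one of the chosen indices $n$, Lemma \ref{move}(ii) now gives
\[
\lambda(\omega)\,\Theta^1_n=\lambda(\omega')\,\Theta^2_n,
\]
modulo constants if $\mu(n)=0$. So $\lambda(\omega')/\lambda(\omega)$ depends only on $n$.

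For $n=n_*$ both $\tau$ and $\tau'$ are free. Hence $v$ and $\lambda$ depend only on the class. Since the chosen classes generate $G$, the function $v$ is constant, and there is a character $\psi:G\to\C^*$, depending only on the potentials, such that
\[
\lambda(\omega')=\psi(m-m')\,\lambda(\omega).
\]

\medskip
{\bf Step 4.} Apply Lemma \ref{recover} to $V^1$, $V^2$ and $\psi$. The first alternative would make them translates, so we obtain an index $n$. Consider a move with $m-m'=[n]$. The operator belonging to $\hat\cS$ is $\psi([n])\cP_2$. By ($*$) and Lemma \ref{move}(ii), the coefficient of $\ep^{d(n)}$ in $\cP_1-\psi([n])\cP_2$ is $\mathcal O(\Theta^1_n-\hat\Theta_n)$, and $\Theta_n^1\ne\hat\Theta_n$ in $\mathfrak g$. On the other hand, Step 3 gives
\[
\big\langle\mathcal O(\Theta^1_n-\hat\Theta_n)(f\,RF_2)\big\rangle_{\tau'}=O(\ep)\qquad\text{for every }f.
\]
This contradicts Lemma \ref{move}(ii) and (F3).
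\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sepa}}\label{s5}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Translations and dilations preserve $\ol H$ by \eqref{cell}. So does $x\mapsto-x$, because $\ol H$ is even. Conversely, let $\ol H_1\equiv\ol H_2$. By Lemma \ref{N}, the two potentials have the same mean, which we take to be zero, and the same line sums. In particular $V_2$ is not separable.

\medskip
{\bf Step 1.} We match the lattices and a longest frequency. Dilate $V_2$ by a rational factor so that $\Lambda_1\subset\Lambda_2$ with cyclic quotient, of order $N_0$. Then $N_0\Lambda_2\subset\Lambda_1$ also has cyclic quotient. Let $\alpha_1,\alpha_2$ be longest frequencies of $V_1,V_2$.

Use the coordinates attached to $V_1$ and $\alpha_1$. Some $k_0\in\Lambda_1$ is primitive in $\Lambda_2$, and then so is every primitive vector of $\Lambda_1$ congruent to $k_0$ modulo $gN_0\Lambda_1$. By the Chinese remainder theorem, every class in $[k_0]+gN_0G$ with $\mu>0$ has such a representative. Proposition \ref{nonvan}(i) provides one with $c_\omega\ne0$.

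The vectors $k=(b,\mu)$ with $b/\mu\in\tau+gN_0P\N$ remain primitive in both lattices. By Lemmas \ref{link} and \ref{inv1} for $V_1$, the series $\cN$ has a pole at $b/\mu$ at order $2b+O(1)$. By Lemma \ref{inv1} for $V_2$, this order is at least $2\|k\|_2$. Letting $b\to\infty$ gives $\|\alpha_1\|_2\le1$.

Exchanging the potentials gives $\|N_0\alpha_2\|_1\le1$. Thus
\[
N_0|\alpha_2|\le|\alpha_1|\le|\alpha_2|.
\]
Hence $\Lambda_1=\Lambda_2$. Moreover, $\alpha=\alpha_1$ is a point of maximal length in the convex hull of the frequencies of $V_2$, so it is one of them.

\medskip
{\bf Step 2.} Translate both potentials so that their coefficients at $\alpha$ are positive. Label them so that $V_1$ has the smaller constant $\rho$, and orient the $y$-axis for $V_1$. Let $V^e$ run over $V_1,\check V_1,V_2,\check V_2$. By Lemmas \ref{inv1} and \ref{link}, the four series $c^e_\omega$ have the same order at each primitive $\omega$. So Proposition \ref{nonvan} holds for all four simultaneously, and each has simple indices with $d\le\delta\mu$ for every $\delta>0$.

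The coefficients at $\alpha$ are equal. Otherwise, the same two lemmas would give nonzero $F_1,F_2\in\A$ and $a>0$ with $F_1=e^{-au}F_2$ at some $\tau$. By Carlson's theorem this would be an identity. But a nonzero polynomially bounded holomorphic function in $\im u>2$ cannot decay exponentially along a horizontal ray, because its logarithmic integral converges \cite{Bo}.

\medskip
{\bf Step 3.} We construct a relation. Take the sequence $M$ from Proposition \ref{nonvan}(i). Fix $j\ge2$ with $\rho/j\le c_1$. Put $D=c_2M$, with $c_2$ small compared with $c_1/j$, and put $\delta=c_2/20$.

By Proposition \ref{nonvan}(ii), for any prescribed $C_1$ there are primitive resonances $\omega=(m,\tau)$ with
\[
M+C_1\le j\mu(m)\le M+O(1),\qquad\ord c^e_\omega\le\delta\mu(m).
\]
The resonance $j\omega=(jm,\tau)$ satisfies \eqref{source} by the choice of $c_2$.

We work modulo $\ep^D$. In Lemma \ref{link}, the series representing the derivatives of $\eta_l$ with $l<j$ have coefficients in $\B$. We claim that $2\pi\eta_j(u_*)$ is represented by $c_{j\omega}$ modulo $\B$. Indeed, $\eta_j+ij\mu(m)(\cN'-u_0)U_2[jm]$ involves only lower harmonics. Moreover, $U_1$ is regular at $\tau$ and all indices of $U_2$ have weight greater than $3D$. So \eqref{cocycle} shows that $U_2[jm]$ and $X[jm]$ have the same polar part modulo $\B\E$. The claim follows from \eqref{X}.

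Insert these expressions in Lemma \ref{inv2}, with $M$ fixed and $u_0=\tau+PN\to\infty$. The prefactors in Lemma \ref{link} cancel in $\kappa_{r,l}$, and their logarithmic derivatives lie in $\K$. By (F1) we obtain an identity of series. Multiply it by $\Pi=\prod_e(c^e_\omega)^{2j}$ to clear denominators. We find that
\begin{equation}\label{start}
\sum_e\sigma_e\,\frac{\Pi}{(c^e_\omega)^j}\;c^e_{j\omega}
\end{equation}
has coefficients in $\B$ modulo $\ep^D$. Here $\sigma_e=1$ for $V_1,\check V_1$, and $\sigma_e=-1$ for $V_2,\check V_2$. The four factors $\Pi/(c^e_\omega)^j$ have coefficients in $\A'$, and they have a common order, which is less than $D/2$. Dividing by this power of $\ep$ gives a relation at $j\omega$.

\medskip
{\bf Step 4.} Suppose that $V_2$ is a translate of neither $V_1$ nor $\check V_1$. If $\check V_i$ is a translate of $V_i$, their summands in \eqref{start} are equal, since $c_{j\omega}/c_\omega^j$ is invariant under translation. We merge such summands. The result is a relation among potentials no two of which are translates.

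At most three applications of Proposition \ref{elim} give a relation with a single term $e$. If $C_1$ was chosen large enough, Corollary \ref{simple} lets us move it through simple indices of $V^e$ to a primitive resonance $\omega'$ covered by Proposition \ref{nonvan}(i). We make the last move through an index with $\mu>0$.

Since $\omega'$ is clean, Lemma \ref{move}(i) shows that $Q^*_ec^e_{\omega'}$ is negligible. But both factors have bounded order, by \eqref{cost} and Proposition \ref{nonvan}(i). This is a contradiction. Hence $V_2$ is a translate of $V_1$ or of $\check V_1$, and undoing the dilation of Step 1 completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{sepa}}]
If $\ol H_1\equiv\ol H_2$, Lemma \ref{N} shows that $V_2$ has the form \eqref{sep} with the same $a,e_1,e_2$. Adding solutions of the one dimensional cell problems gives
\[
\ol H(p)=a+\ol H_f(e_1\cdot p)+\ol H_g(e_2\cdot p).
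\]
For a potential $f$ of mean zero, $\ol H_f(t)-\frac12t^2\to0$ as $t\to\infty$. So $\ol H$ determines $\ol H_f$ and $\ol H_g$ separately. Both implications now follow from the one dimensional result \cite[Theorem 1.3]{LTY}.
\end{proof}

\end{document}
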